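# Minkowski valuations for the transitive linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the continuous, translation invariant Minkowski valuations that are equivariant under a real or complex symplectic group, a quaternionic special linear group, or Spin(9,1), with values in any irreducible representation. For arbitrary representations we show that only the degrees 0, 1, n−1 and n occur. On ℍ² and 𝕆² there are exceptional operators: a contravariant one of degree 1 and a covariant one of degree n−1. We also characterize the higher-order projection bodies.

## 1. Introduction

Let 𝒦(V) be the space of non-empty compact convex subsets of a real vector space V of dimension n. Let G ⊂ SL(V), and let W be a finite-dimensional real representation of G. We call Z: 𝒦(V) → 𝒦(W) a *G-valuation* if it is a continuous, translation invariant Minkowski valuation with Z(gK) = gZK for g ∈ G. It is *covariant* if W = V and *contravariant* if W = V\*.

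### Previous results

- Ludwig [13] proved that for SL(n,ℝ) the covariant and contravariant valuations are the multiples of the difference body and of the projection body.
- For SL(r,ℂ) and W = V or V\*, the classification is due to Abardia and Bernig [3] and Abardia [1] when r ≥ 3, and to Abardia [2] when r = 2. Valuations with values in symmetric tensors are treated in [4].
- Henkel and Wannerer [10] proved Theorem A below for SL(n,ℝ). Their decomposition does not identify the summands of degrees 1 and n−1 when W is reducible.

I know of no previous classification for the symplectic, quaternionic or octonionic groups, nor for SL(r,ℂ) with general W.

### Setting

Let 𝔽 ∈ {ℝ, ℂ, ℍ, 𝕆} have real dimension d. Let V = 𝔽^r, with n = dr ≥ 3. Throughout, G is one of

- SL(r,𝔽), with r ≥ 2 and 𝔽 = ℝ, ℂ, ℍ;
- the symplectic group Sp(r,𝔽), with r ≥ 4 even and 𝔽 = ℝ, ℂ;
- SL(2,𝕆) = Spin₀(9,1), acting on 𝕆² = ℝ¹⁶.

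Together with SL(2,ℝ), these are the connected non-compact simple linear groups that are transitive on the non-zero vectors [12, §6].

We identify V\* with V by the standard real inner product, and $g^T$ denotes the real adjoint. Each x ≠ 0 lies on a unique 𝔽-line ℓ(x), and G maps lines to lines by similarities.

For a finite positive measure μ on the unit sphere of 𝔽 with ∫a dμ(a) = 0, and for C ∈ 𝒦(𝔽), put

$$h(D_\mu K,x)=\int h(K,xa)\,d\mu(a),\qquad h(\Pi_CK,x)=\int h(xC,u)\,dS(K,u).\tag{1}$$

Here h is the support function and S(K,·) is the surface area measure. If 𝔽 = 𝕆, we require μ and C to be invariant under the group O(7) fixing 1. In that case a ↦ xa means any linear similarity 𝕆 → ℓ(x) sending 1 to x.

For V = ℍ² or 𝕆², let $B_x$ be the centred ball of radius |x| in $\ell(x)^\perp$, and put

$$h(\widetilde DK,x)=\text{mean of }h(K,\cdot)\text{ over the sphere }\partial B_x,\qquad h(\widetilde\Pi K,x)=\int h(B_x,u)\,dS(K,u).\tag{2}$$

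### New results

**Theorem A.** If W is irreducible and admits a non-zero G-valuation, then W ≅ ℝ, V or V\*. For arbitrary W, every G-valuation has the form

$$ZK=C_0+Z_1K+Z_{n-1}K+\operatorname{vol}(K)\,C_n .$$

Here $C_0,C_n\in\mathcal K(W^G)$, and $Z_1,Z_{n-1}$ are G-valuations of degrees 1 and n−1. They take values in the sum of the subrepresentations isomorphic to V or V\*.

**Theorem B.** The covariant and contravariant G-valuations are exactly the following.

| G | covariant | contravariant |
|---|---|---|
| SL(r,𝔽), r ≥ 3 | $D_\mu$ | $\Pi_C$ |
| Sp(r,𝔽), SL(2,ℂ) | $D_\mu+J\Pi_C$ | $\Pi_C+JD_\mu$ |
| SL(2,ℍ), SL(2,𝕆) | $D_\mu+\alpha\widetilde\Pi$ | $\Pi_C+\alpha\widetilde D$ |

Here α ≥ 0, and ⟨Jx,y⟩ = Re ω(x,y) for the symplectic form ω. The data μ and α are unique, and C is unique up to translation.

In Theorem B, all cases other than SL(r,ℝ) and SL(r,ℂ) are new. In the last row V and V\* are not isomorphic. So, unlike for ℂ², the extra operators do not come from identifying the two.

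Now regard x ∈ V^q as an r×q matrix. Then (1) makes sense for C ∈ 𝒦(𝔽^q) and for centred measures μ on the unit sphere of 𝔽^q.

**Theorem C.** Let r ≥ 3.

(a) For every q, the G-valuations of degree n−1 with values in (V\*)^q are exactly the $\Pi_C$ with C ∈ 𝒦(𝔽^q).

(b) For q < r, the G-valuations of degree 1 with values in V^q are exactly the $D_\mu$.

For SL(n,ℝ), part (a) identifies the summand of degree n−1 in [10] as a higher-order projection body in the sense of [9]. For reducible W, I do not obtain explicit formulas when r = 2, or in degree 1 when q ≥ r.

### Method

We follow the strategy of Abardia [2], who builds on Schneider and Schuster [15]. The extreme homogeneous components of Z are again Minkowski valuations. Subadditivity at large scales then forces a middle component, restricted to a hyperplane, to be invariant under shears, and shear invariance makes it vanish.

In [2] the last step is a computation with tetrahedra. We replace it by a rigidity theorem for shear invariant valuations of any degree (Proposition 4), which also handles the extreme components.

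## 2. Background

### Valuations

Let $\mathrm{Val}_k(E)$ be the Banach space of continuous, translation invariant, k-homogeneous real valuations on an m-dimensional Euclidean space E. We use the following facts; see [14, Ch. 6].

**(V1)** (McMullen, Hadwiger.) Val = ⊕ₖ Valₖ with 0 ≤ k ≤ m. The space Val₀ consists of the constants, and Valₘ = ℝ·vol. Each ψ ∈ Valₖ has a symmetric Minkowski multilinear polarization $\bar\psi$. It extends to differences of support functions, in particular to smooth 1-homogeneous functions on E∖0.

**(V2)** (McMullen.) Each ψ ∈ $\mathrm{Val}_{m-1}$ equals ∫f dS(K,·) for a continuous 1-homogeneous f, unique up to linear functions. Moreover, $\int f\,dS(gK,\cdot)=|\det g|\int f\circ g^{-T}dS(K,\cdot)$.

**(V3)** (Klain, Schneider; see also [15].) A valuation in Valₖ, k < m, is zero if it vanishes on all bodies of dimension k+1. If it is even, vanishing in dimension k suffices.

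**(V4)** (Alesker [5].) Mixed volumes of k copies of K with m−k fixed smooth bodies span a dense subspace of Valₖ.

For a G-valuation, write h(ZK,ξ) = Σₖ fₖ(K,ξ) according to (V1). The lowest and highest non-zero components are rescaled limits of h(Z(λK),ξ). They are therefore support functions of G-valuations [15].

### The groups

Write V = L₁ ⊕ … ⊕ L_r for the coordinate lines, with basis vectors $e_i$. In the symplectic case, ω pairs $L_i$ with $L_{r+1-i}$.

Let P = MAN be the minimal parabolic subgroup of G preserving all the subspaces $L_j\oplus\dots\oplus L_r$. Here N is unipotent, A consists of the positive real matrices diag(a₁,…,a_r) in G, and M acts isometrically on each $L_i$. The following facts are standard; for 𝕆 see [6].

**(G1)** $G^T=G$. The group M is transitive on the unit sphere of each $L_i$. For $0\ne u\in L_j$ we have $N^Tu=u+L_1\oplus\dots\oplus L_{j-1}$.

**(G2)** For i < j and b ∈ 𝔽 there is a root vector Y ∈ Lie N with $(Yx)_j=bx_i$. There is X ∈ Lie A with eigenvalues in {1,0,−1}, equal to 1 on $L_i$ and to −1 on $L_j$, such that [X,Y] = −2Y. If j = r+1−i, then Y has no other non-zero entry.

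**(G3)** G contains the real matrices SL(2,ℝ) acting on L₁ ⊕ L_r. For SL(2,ℍ) and SL(2,𝕆), the stabilizer of e₁ in M is transitive on the unit sphere of L₂, and vice versa. For 𝕆 we have M = Spin(8), and the stabilizer of $e_i$ acts on $L_i$ as SO(7).

For a ∈ A, let χₖ(a) be the product of the first k diagonal entries of a, viewed as a real n×n matrix. Fix a ∈ A with a₁ > … > a_r and $a_ia_{r+1-i}=1$. Then

$$\chi_0(a)=\chi_n(a)=1<\chi_1(a)=\chi_{n-1}(a)=a_1<\chi_k(a)\qquad(2\le k\le n-2).\tag{3}$$

## 3. Shear invariant valuations

### 3.1 The density of a valuation

Let $R_p(U)\subset\Lambda^pU\otimes\Lambda^pU$ be the span of the tensors $(z_1\wedge\dots\wedge z_p)^{\otimes2}$. With the wedge product in each factor, $\bigoplus_pR_p(U)$ is a commutative algebra generated by R₁(U) = Sym²U.

Its top piece is one-dimensional, and we write [·] for an identification of that piece with ℝ. The product pairs complementary degrees perfectly, as one sees by applying the Hodge star in both factors.

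If f is smooth and 1-homogeneous on E∖0, its Hessian f″(w) lies in $R_1(w^\perp)$. In Lemmas 1–3, let 1 ≤ k < m = dim E and c = m−k. The first two lemmas are variants of the Goodey–Weil distribution [8] and of Knoerr's vertical support [11].

**Lemma 1.** To each ψ ∈ Valₖ(E) there corresponds a distributional section $T_\psi$ of the bundle $w\mapsto R_c(w^\perp)$ over E∖0. It is homogeneous of degree −c, depends linearly and continuously on ψ, and satisfies

$$\bar\psi(f_1,\dots,f_k)=\int_{S^{m-1}}f_1\,[f_2''\cdots f_k''\,T_\psi]\,dw\tag{4}$$

for smooth 1-homogeneous $f_l$. For g ∈ GL(E),

$$T_{\psi\circ g^{-1}}(w)=|\det g|^{-1}\,g\,T_\psi(g^Tw).\tag{5}$$

Suppose f₁ is supported in the cone over a compact subset of an affine hyperplane Ω = {⟨w,e⟩ = 1}. Then radial projection turns (4), up to a constant, into the same integral over Ω, with all tensors reduced modulo e. The reduced Hessians are those of $f_l|_\Omega$.

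*Proof.* For a mixed volume with smooth bodies $Q_1,\dots,Q_c$, take a fixed constant times $h_{Q_1}''\cdots h_{Q_c}''$. Then (4) is the mixed discriminant formula, and (5) is the chain rule.

Now let ψ be a linear combination of such mixed volumes. In a chart Ω, take f₂,…,fₖ equal to quadratic polynomials near supp f₁. By the perfect pairing, (4) determines every component of $\int f_1T_\psi$, and bounds it locally by a constant times $\|\psi\|\,\|f_1\|_{C^2}$. Hence $\psi\mapsto T_\psi$ is well defined and extends by (V4). Both identities pass to the limit. ∎

**Lemma 2.** If $T_\psi$ is supported in a linear subspace S, then ψ(K) = ψ(K|S), where K|S is the orthogonal projection.

*Proof.* We have ψ(K) = ψ(K′) whenever the support functions agree near S∖0. For smooth support functions this follows from (4). The general case follows by averaging over rotations near the identity.

Suppose the support functions agree only on S. For δ > 0, let $K_\delta$ be the outer parallel body. Then $K_\delta$ and conv($K_\delta$ ∪ K′) have equal support functions near S∖0. Letting δ → 0 gives ψ(K) = ψ(conv(K ∪ K′)), and by symmetry this equals ψ(K′). Take K′ = K|S. ∎

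### 3.2 An oscillation estimate

Let E = E₂ ⊕ E₁ ⊕ E₀ be an orthogonal decomposition. Let $a_t$ be multiplication by $t^p$ on $E_p$, and write $\det a_t=t^\tau$. A tensor has *weight* θ if $a_t$ multiplies it by $t^\theta$. All weights are non-negative.

The next proof tests ψ on exponentials, a device also used by Knoerr [11].

**Lemma 3.** Let ψ ∈ Valₖ(E) satisfy $\psi\circ a_t=t^{\tau-\sigma}\psi$ for all t > 0. Suppose $T=T_\psi$ is smooth near a point u with non-zero E₂-component. Then every weight θ occurring in T(u) satisfies θ > 2σ − 4.

*Proof.* Choose e ∈ E₂ with ⟨u,e⟩ = 1. Let U be a small ball about u in Ω = {⟨w,e⟩ = 1}. It suffices to treat the least weight θ occurring in some T(w), w ∈ U.

The reduction $w^\perp\to E/\mathbb Re$ has inverse z ↦ z − ⟨z,w⟩e, and neither map lowers weights. So θ is also the least weight of the reduced tensors. Let $T_\theta$ be their part of weight θ. By the perfect pairing there are z₂,…,zₖ ∈ E and $\eta\in C_c^\infty(U)$ with

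$$I=\int_\Omega\eta^k\,[z_2^2\cdots z_k^2\,T_\theta]\,dw\ne0.$$

Put z₁ = −z₂ − … − zₖ. For t ≥ 1 and λ > 0, define on Ω

$$f_l(w)=\eta(w)\exp\big(i\lambda\langle\zeta_l,w\rangle\big),\qquad \zeta_l=a_{\sqrt t}\,z_l .$$

Extend $f_l$ 1-homogeneously, and by zero outside the cone over U. Extend $\bar\psi$ complex multilinearly.

*Lower bound.* The Hessian of $f_l|_\Omega$ is the exponential factor times

$$\eta''+2i\lambda\,\eta'\odot\zeta_l-\lambda^2\eta\,\zeta_l^2 .$$

The weight p part of this tensor is a polynomial in √t of degree at most p. In (4) the exponential factors cancel, and $R_{m-1}(E/\mathbb Re)$ has weight 2τ−4. Thus $\bar\psi(f_1,\dots,f_k)$ is a polynomial in √t of degree at most 2τ−4−θ.

The coefficient of that power is a polynomial in λ, whose $\lambda^{2k-2}$ coefficient is a non-zero multiple of I. Fix λ so that this polynomial does not vanish. Then

$$|\bar\psi(f_1,\dots,f_k)|\asymp t^{\tau-2-\theta/2}\qquad(t\to\infty).\tag{6}$$

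*Upper bound.* In this paragraph, subscripts on v and w denote components in E₂, E₁, E₀. Consider the support function

$$h_t(w)=t^2|w_2|+t|w_2+w_1|+|w|.$$

The Hessian of a Euclidean norm degenerates only in the radial direction, and ⟨w₂,e⟩ = 1 on Ω. So there is γ > 0, independent of t, with

$$h_t''(w)[v,v]\ge\gamma\,(t^2|v_2|^2+t|v_1|^2+|v_0|^2)\qquad(w\in U,\ v\perp e).$$

A constant multiple of the same expression bounds $|f_l''(w)[v,v]|$.

Let each $\phi_l$ be the real or the imaginary part of $f_l$. For some ε > 0 independent of t, and every S ⊂ {1,…,k}, the function $h_t+\varepsilon\sum_{l\in S}\phi_l$ is then the support function of a body $K_{t,S}$. Taking a k-th difference gives

$$k!\,\varepsilon^k\,\bar\psi(\phi_1,\dots,\phi_k)=t^{\tau-\sigma}\sum_S(-1)^{k-|S|}\,\psi(a_t^{-1}K_{t,S}).$$

We have $h_t(a_t^{-1}w)\le3|w|$. Also $|\phi_l(w)|\le\|\eta\|_\infty|\langle w,e\rangle|$, so $\phi_l(a_t^{-1}w)=O(t^{-2}|w|)$. Hence the bodies $a_t^{-1}K_{t,S}$ stay bounded, and their mutual Hausdorff distances tend to 0.

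Since ψ is uniformly continuous on bounded sets, the alternating sum tends to 0. Therefore $\bar\psi(f_1,\dots,f_k)=o(t^{\tau-\sigma})$. Comparison with (6) gives θ > 2σ−4. ∎

### 3.3 Rigidity

**Proposition 4.** Let 1 ≤ k ≤ n−1. Define j by d(j−1) < k ≤ dj, and put $E=L_1\oplus\dots\oplus L_j$. Suppose that 0 ≠ ψ ∈ Valₖ(V) is N-invariant and that ψ∘a = χ(a)ψ for a character χ of A. Then:

1. ψ(K) = ψ(K|E).
2. On E, ψ∘g = |det g| ψ for every real linear g ∈ GL(E) fixing $L_j$ pointwise.
3. χ = χₖ.
4. $T_\psi$ is not smooth on all of V∖0.

*Proof.* For now, let j be the least index for which (1) holds. Regard ψ as a valuation on $E\cong V/E^\perp$, on which P acts. Put c = dj − k ≥ 0. If c = 0, then ψ is a multiple of volume on E, and assertions 1 and 2 follow. Assume c ≥ 1.

By Lemma 2 and minimality, $T_\psi$ does not vanish on $O=\{w\in E:w_j\neq0\}$. By (G1), O is a single $P^T$-orbit.

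Average the translates ψ∘p⁻¹ against smooth compactly supported functions on P. These averages have the same invariance properties as ψ, and they approximate ψ. By (5) and transitivity, their densities are smooth on O. So in proving that c < d and that assertion 2 holds, we may assume that $T=T_\psi$ is smooth and not identically zero on O.

Fix $0\ne u\in L_j$, i < j and b ≠ 0. Take X and Y from (G2), acting on E. Put $a_t=t\cdot t^X$, so that $L_i\subset E_2$ and $L_j\subset E_0$. Write $\psi\circ a_t=t^{\tau-\sigma}\psi$. Since $a_tu=u$, formula (5) shows that T(u) has pure weight σ.

For ν = exp Y, formula (5) gives

$$T(\nu^Tu)=\nu^{-1}T(u)=T(u)-YT(u)+\cdots,$$

where the terms have weights σ, σ−2, and so on. The point $\nu^Tu=u+Y^Tu$ has a non-zero component in $L_i\subset E_2$.

Suppose YT(u) ≠ 0. Then σ−2 ≥ 0, since weights are non-negative. But Lemma 3 gives σ−2 > 2σ−4, that is, σ < 2. This contradiction shows that $T(\nu^Tu)=T(u)$.

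Thus T(u) is annihilated, in each tensor factor, by contraction with u and with all the vectors $\nu^Tu$. These vectors span $\mathbb Ru\oplus L_1\oplus\dots\oplus L_{j-1}$. Hence

$$T(u)\in\big(\Lambda^c(L_j\cap u^\perp)\big)^{\otimes2}.$$

This forces c ≤ d−1, so j is the index in the statement, and assertion 1 is proved. Since N acts trivially on $L_j\subset E$, (G1) and (5) give

$$T(w)=T(w_j)\qquad(w\in O).\tag{7}$$

Let g fix $L_j$ pointwise. Then $(g^Tw)_j=w_j$. By (5) and (7), the density of ψ∘g⁻¹ − |det g|⁻¹ψ vanishes on O. By Lemma 2, this valuation factors through a space of dimension d(j−1) < k, so it is zero. This proves assertion 2. Applying it to $a/a_j$ gives assertion 3.

Finally, consider the density of the original ψ on V. If j < r, it is non-zero and supported in the proper subspace E, so it is not smooth. If j = r and it is smooth, then (7) applies. Being homogeneous of degree −c < 0, it is then unbounded near the non-zero points of $L_r^\perp$, a contradiction. ∎

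If W is irreducible, the N-fixed vectors ξ ∈ W\* form a single A-weight space: $\xi\circ a=\chi_W(a)\xi$. The G-orbit of any such ξ ≠ 0 spans W\*. If h(Z·,ξ) vanished on this whole weight space, equivariance would give Z = {0}. Hence:

**(H)** If W is irreducible and Z ≠ {0}, then ψ = h(Z·,ξ) is non-zero for some N-fixed ξ. It is N-invariant and has character $\chi_W$.

## 4. No homogeneous valuations of intermediate degree

The obstruction here is related to the non-convexity of projection functions on Grassmann cones [7].

**Proposition 5.** Every G-valuation Z of degree k with 2 ≤ k ≤ n−2 is zero.

*Proof.* By complete reducibility we may assume that W is irreducible. Suppose first that Z is non-zero and even, that is, Z(−K) = ZK. Take ξ and ψ from (H), and j and E from Proposition 4. Put

$$\kappa(v_1\wedge\dots\wedge v_k)=\psi([0,v_1]+\dots+[0,v_k]).$$

By (V3) and continuity, κ is non-zero on some k-plane H ⊂ E with $H+L_j=E$. By Proposition 4(2), we may take $H=L_1\oplus\dots\oplus L_{j-1}\oplus H_0$ with $H_0\subset L_j$.

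**Step 1: a shear.** We choose Y ∈ Lie G, a splitting H = B ⊕ span(x₁,x₂), and vectors y₁, y₂ independent modulo H, such that

$$Y^2=0,\qquad YB\subset B,\qquad Yy_i=x_i .$$

The maps Y below lie in Lie G by (G1) and (G2).

- If d = 1, let Y send $y_1=e_n$ to x₁ = e₁ and $y_2=e_{n-1}$ to x₂ = e₂, and kill the other basis vectors. Let B be any complement of span(x₁,x₂) in H.
- If d ≥ 2 and j < r, let Y map L_r identically onto L₁ and kill the other coordinate lines. Choose independent x₁, x₂ ∈ H ∩ L₁, their preimages $y_i\in L_r$, and any complement B.
- If d ≥ 2 and j = r, use the same Y. Since k ≤ n−2, there are y₁, y₂ ∈ L_r independent modulo H₀. Put $x_i=Yy_i$ and choose B ⊃ H₀ + YH₀.

Let Σ = span(x₁,x₂,y₁,y₂), and let π project Σ onto span(x₁,x₂) along span(y₁,y₂). Let Q ⊂ B be the parallelotope spanned by a basis of B, and let β be the wedge product of that basis. Then, for some κ₀ ≠ 0,

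$$\kappa(\beta\wedge v\wedge v')=\kappa_0\,|\det(\pi v,\pi v')|\qquad(v,v'\in\Sigma).\tag{8}$$

In the first two cases this follows from Proposition 4(1), since $y_i\perp E$. In the third, B + L_r is complementary to span(x₁,x₂). For generic v, v′, the map fixing B + L_r pointwise and sending v, v′ to πv, πv′ has determinant 1. So Proposition 4(2) and continuity give (8).

**Step 2: reduction to degree 2.** Since dim Q = k−2, (V1) shows that

$$Z'K=\lim_{t\to\infty}t^{2-k}Z(K+tQ)$$

exists. It is an even, continuous, translation invariant Minkowski valuation of degree 2. It depends on Q ⊂ B only through the volume of Q, so it commutes with $e^{sY}$. By (8) and (V3),

$$h(Z'K,\xi)=\kappa_0\operatorname{area}(\pi K)\qquad(K\subset\Sigma).$$

**Step 3: contradiction with subadditivity.** Identify Σ with ℂ×ℂ so that π(x,y) = x and $e^{sY}(x,y)=(x+sy,y)$. Put $\xi_s=\xi\circ e^{sY}$ and

$$F_K(s)=h(Z'K,\xi_s)=\kappa_0\operatorname{area}(\pi e^{sY}K).$$

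We have $\xi_s+\xi_{-s}-2\xi=O(s^2)$. So subadditivity gives a constant γ such that

$$F_K(s)+F_K(-s)-2F_K(0)\ge-\gamma s^2\tag{9}$$

for |s| ≤ 1 and all K in the unit bidisc.

Let K be the convex hull of the 4l points

$$\big(e^{2\pi i p/(4l)},\,(\pm i)^p\big),\qquad p=1,\dots,4l.$$

For small s, the projection of $e^{sY}K$ is a convex polygon with the images of these points as consecutive vertices. By the shoelace formula, its area is a quadratic polynomial in s. The leading coefficient is ±2l, the signed area of a square traversed l times.

Choose the sign opposite to that of κ₀. The left side of (9) is then −4l|κ₀|s², which is impossible for large l. So there is no non-zero even Z.

For general Z, it follows that ZK + Z(−K) = {0}. Each ZK is therefore a point, and the valuations h(Z·,ξ), ξ ∈ W\*, form a finite-dimensional G-module. Every element of this module is a finite sum of smooth compactly supported averages over G. Since G is transitive on V∖0, its density is smooth. By (H) and Proposition 4(4), Z = {0}. ∎

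## 5. Proof of Theorem A

### Irreducible targets

Let Z ≠ {0}. Its top component is a G-valuation, of degree k ∈ {0, 1, n−1, n} by Proposition 5. By (H), (V1) and Proposition 4, $\chi_W=\chi_k$. So the largest eigenvalue on W of the element a in (3) is 1 or a₁.

This eigenvalue is multiplicative in the highest weight of an irreducible representation of the complexified Lie algebra. It equals a₁ on the fundamental representations contained in $V_{\mathbb C}$ or $V^*_{\mathbb C}$. On all other fundamental representations it is larger. Indeed, for the classical groups these are the remaining (primitive) exterior powers. For Spin(9,1) they are Λ¹, Λ², Λ³ of ℂ¹⁰, where it equals a₁². Hence W ≅ ℝ, V or V\*.

For these three representations, every non-zero ξ ∈ W\* is a G-translate of an N-fixed vector. Apply Proposition 4(3) and (3) to each fₖ(·,ξ). If W = ℝ, only the degrees 0 and n occur. If W = V or V\*, only the degrees 1 and n−1 occur. In each case the two components are extreme, so they are G-valuations.

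### General targets

Write $W=\bigoplus W_i$ with $W_i$ irreducible, and let $Z^i$ be the projection of Z to $W_i$. Then $ZK\subset\bigoplus Z^iK$.

**Degrees 2 ≤ k ≤ n−3.** If dim K ≤ n−2, the irreducible case shows that Z(λK) has size O(λ) as λ → ∞. So fₖ(K,·) = 0 for k ≥ 2. By (V3), fₖ = 0 for 2 ≤ k ≤ n−3.

**Degree n−2 ≥ 2.** Here we use the idea of [2]. The real hyperplane $H=e_1^\perp$ is AN-invariant. Put $\delta(p)=\det(p|_H)$ for p ∈ AN.

For K ⊂ H, the degree n−1 part of $Z^iK$ is $\operatorname{vol}_{n-1}(K)\,Q_i$, where the body $Q_i$ satisfies $pQ_i=\delta(p)Q_i$. On the span U of the $Q_i$, the map δ(p)⁻¹p has positive eigenvalues and bounded integer powers. It is therefore the identity on U.

For K ⊂ H, the body Z(λK) lies within distance O(λ) of U. If ξ′ annihilates U, subadditivity gives

$$|h(Z(\lambda K),\xi+\xi')-h(Z(\lambda K),\xi)|=O(\lambda).$$

Since n−2 ≥ 2, it follows that $f_{n-2}(K,\xi)$ depends only on $\xi|_U$. Therefore

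$$f_{n-2}(pK,\xi)=f_{n-2}(K,\xi\circ p)=\delta(p)\,f_{n-2}(K,\xi)\qquad(K\subset H,\ p\in AN).$$

Represent this valuation on H by a function φ as in (V2). Extend φ to V by orthogonal projection onto H. The last identity says that $\varphi\circ p^T-\varphi$ is linear for all p ∈ AN.

Thus ∫φ dS(K,·) is an AN-invariant element of $\mathrm{Val}_{n-1}(V)$. Since $\chi_{n-1}\neq1$, it vanishes by Proposition 4. So φ is linear, and $f_{n-2}$ vanishes on bodies in H. By transitivity it vanishes on every hyperplane, and by (V3) it is zero.

**Splitting.** Write W = W^G ⊕ W′ with W′ invariant, and correspondingly ξ = ξ⁰ + ξ′. The components f₀ and fₙ are the support functions of bodies C₀ and vol(K)Cₙ. These lie in W^G, since their projections to the non-trivial $W_i$ vanish.

The projection of ZK to W^G has size O(1 + vol K). Put Δₖ(K) = fₖ(K,ξ) − fₖ(K,ξ′). Comparing coefficients for dilates of bodies of volume 1 gives

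$$|\Delta_k(K)|=O\big(\operatorname{vol}(K)^{k/n}\big).$$

Since n ≥ 3, (V3) gives Δ₁ = 0. Also $\Delta_{n-1}=\int\varphi\,dS(K,\cdot)$ with φ odd, because it vanishes on hyperplanes.

Let K be the orthogonal product of a triangle and the cube $[0,t]^{n-2}$. Let u₁, u₂, u₃ be the outer normals of the triangle, scaled by the edge lengths. The other facets cancel in pairs, so

$$t^{n-2}\big(\varphi(u_1)+\varphi(u_2)+\varphi(u_3)\big)=O\big(t^{(n-2)(n-1)/n}\big).$$

Here u₁, u₂ are arbitrary independent vectors and u₃ = −u₁−u₂. Letting t → ∞ shows that φ is additive, so $\Delta_{n-1}=0$.

Thus f₁ and $f_{n-1}$ are the only components of the projection of Z to W′. Being extreme, they are support functions. ∎

## 6. Proof of Theorem B

### Existence

The right sides of (1) and (2) are jointly continuous, 1-homogeneous in x, and translation invariant valuations in K.

Equivariance in (1) follows from g(xa) = (gx)a, which for 𝕆 holds up to the action of O(7) on a. In (2) it follows from $g^{-T}B_x=B_{gx}$. This identity is clear for orthogonal g ∈ G. By the Iwasawa decomposition, it remains to check it for x = e₂ and g ∈ AN. In that case ge₂ = te₂ for some t > 0, and $g^{-T}$ acts on L₁ as multiplication by t.

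Subadditivity in x is evident in (1) when 𝔽 is associative. In the remaining cases, (G1) and (G3) show that two vectors on different lines can be moved to positive multiples of e₁ and e₂. Such pairs are dense. So it suffices to check convexity for x = (s,t) ∈ ℝ².

For such x we may take xa = (sa, ta), and $B_x=\{(-ta,sa):|a|\le1\}$. Both parametrizations are linear in (s,t). So all four functions are convex.

### Completeness

By Theorem A we may assume that Z has degree 1 or n−1. By transitivity, Z is determined by ψ = h(Z·,ξ), where ξ = e₁ in the covariant case and ξ = e_r in the contravariant case. The corresponding characters are χ₁ and $\chi_{n-1}$.

In degrees 1 and n−1 respectively, Proposition 4 gives

$$\psi(K)=\phi(K|L_1),\qquad\qquad\psi(K)=\int f(u_r)\,dS(K,u),\tag{10}$$

with φ ∈ Val₁(𝔽) and f continuous and 1-homogeneous on 𝔽. For d = 1, the second formula is Cauchy's projection formula. For d ≥ 2, let $\tilde f(u',u_r)$ represent ψ as in (V2). By Proposition 4(2), $\tilde f(tu',u_r)$ also represents ψ for each t > 0, and we let t → 0.

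For 𝕆, the valuation φ is SO(7)-invariant in the covariant case. In the contravariant case, f can be made SO(7)-invariant by averaging.

**Covariant, degree 1.** For K ⊂ L₁ ⊕ L_r, equivariance under a real shear gives

$$h(ZK,e_1+se_r)=\phi(\{x+sy:(x,y)\in K\}).$$

Let Q ⊂ 𝔽 be a polytope with interior point x₀, and let y ∈ 𝔽. Take K = conv((Q×{0}) ∪ {(x₀,y)}). Then

$$s\mapsto\phi\big(\operatorname{conv}(Q\cup\{x_0+sy\})\big)\tag{11}$$

is convex. It is constant near 0, so it is everywhere at least φ(Q).

Adding points one at a time and using continuity, we see that φ is monotone. It is also Minkowski additive. So it extends to a positive functional on the continuous functions on the unit sphere of 𝔽, that is, to a unique measure μ. Translation invariance makes μ centred. Thus $Z=D_\mu$.

**Contravariant, degree n−1.** As in [3], we use Minkowski's existence theorem. Write $h(ZK,x)=\int f_x\,dS(K,\cdot)$, and let $v_1+v_2+v_3=0$. There are bodies $K_\varepsilon$ whose area measure is $\sum|v_l|\,\delta_{v_l/|v_l|}$ plus ε times spherical measure. Hence

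$$x\mapsto\sum_l f_x(v_l)=\lim_{\varepsilon\to0}h(ZK_\varepsilon,x)\quad\text{is a support function.}\tag{12}$$

For x = e_r + se₁, equivariance lets us take $f_x(u)=f(u_r+su_1)$. Apply (12) to the vectors (z,y), (0,−y), (−z,0) of L₁ ⊕ L_r. It shows that

$$s\mapsto f(y+sz)+f(-y)+f(-sz)\tag{13}$$

is convex. The last two terms are affine for s > 0. Since y and z are arbitrary, f is convex. So f = h(C,·) and $Z=\Pi_C$. By (V2), C is unique up to translation.

**Contravariant of degree 1, or covariant of degree n−1.** If Z ≠ {0}, Proposition 4(3) forces $\chi_1=\chi_{n-1}$. This fails for SL(r,𝔽) with r ≥ 3. For Sp(r,𝔽) and SL(2,ℂ) we have $Jg=g^{-T}J$, and composing with J⁻¹ reduces to the cases above.

For SL(2,ℍ) and SL(2,𝕆), consider the stabilizer of ξ in M. By (G3), it is transitive on the unit sphere of the line appearing in (10). Averaging over it shows that φ is a multiple of mean width, or that f may be taken to be a multiple of the norm. So h(ZK,·) is α times the corresponding function in (2). Widths are non-negative, so α ≥ 0. ∎

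## 7. Proof of Theorem C

Here r ≥ 3, so 𝔽 is associative. The operators (1) are G-valuations by the argument of §6. For x ∈ V^q, let $x^T:V\to\mathbb F^q$ be its adjoint.

**Lemma 6.** Let Ψ(x;v,v′) be continuous on V^q × V × V. Suppose that:

- $\Psi(g^{-T}x;gv,gv')=\Psi(x;v,v')$ for all $g\in\mathbb R_{>0}\,G$;
- for fixed v and v′, Ψ depends only on $(x^Tv,x^Tv')$.

Then $\Psi=\beta(x^Tv,x^Tv')$ for a single continuous function β on 𝔽^q × 𝔽^q.

*Proof.* For 𝔽-independent v and v′, the map $x\mapsto(x^Tv,x^Tv')$ is onto. This defines a function $\beta_{v,v'}$, which depends continuously on the pair and is constant along orbits of $\mathbb R_{>0}\,G$.

For SL(r,𝔽) there is only one orbit of independent pairs. For Sp(r,𝔽), Witt's theorem says that the G-orbits are the level sets of ω(v,v′). So the closure of each $\mathbb R_{>0}\,G$-orbit contains the orbit ω = 0. In both cases $\beta_{v,v'}$ does not depend on the pair. Dependent pairs follow by continuity. ∎

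The second hypothesis holds whenever Ψ(·;v,v′) is the support function of a body in (v𝔽 + v′𝔽)^q.

**Proof of (a).** With $f_x$ as in (12), put

$$\Psi(x;v,v')=f_x(v)+f_x(v')+f_x(-v-v').$$

This is convex in x and continuous in (v,v′), hence jointly continuous. It has the required invariance by (V2). Theorem B, applied to the q coordinate projections of Z, shows that the body in (12) lies in (v𝔽 + v′𝔽)^q. So Lemma 6 applies. The resulting β is sublinear, hence Lipschitz.

Put γ(p,p′) = β(p,p′) − β(p+p′,0). Then

$$f_x(v)+f_x(v')-f_x(v+v')=\gamma(x^Tv,x^Tv').\tag{14}$$

Since r ≥ 3, any three vectors of 𝔽^q lie in the image of some $x^T$. Hence

$$\gamma(z,p)+\gamma(z+p,p')=\gamma(p,p')+\gamma(z,p+p').$$

Moreover γ is Lipschitz and γ(z,0) = 0. Let φ(p) be the value of a fixed translation invariant mean on the bounded function z ↦ γ(z,p). Then φ is Lipschitz, φ(0) = 0, and

$$\gamma(p,p')=\varphi(p)+\varphi(p')-\varphi(p+p').$$

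Since γ is 1-homogeneous, $l_t(p)=\varphi(tp)/t-\varphi(p)$ is linear in p for each t > 0. These functionals are uniformly bounded and satisfy $l_{st}=l_s+l_t$. So they vanish, and φ is 1-homogeneous.

By (14), $f_x(u)-\varphi(x^Tu)$ is linear in u. Hence β(p,p′) = φ(p) + φ(p′) + φ(−p−p′). Convexity of s ↦ β(y+sz, −y) now shows, as in (13), that φ is convex. Thus φ = h(C,·) for some C ∈ 𝒦(𝔽^q), and $Z=\Pi_C$. ∎

**Proof of (b).** Fix Q ∈ 𝒦(ℝ²) and put

$$\Psi(x;v,v')=h\big(Z\{sv+tv':(s,t)\in Q\},\,x\big).$$

By Theorem B, this body lies in (v𝔽 + v′𝔽)^q. Lemma 6 therefore gives

$$h(Z(gK),x)=h(ZK,g^Tx)$$

for every 𝔽-linear g: V → V and every K of dimension at most 2. By (V3), the identity holds for all K.

Let ι: 𝔽^q → 𝔽^r be the inclusion. Taking $g=\iota x^T$ and evaluating at ι gives

$$h(ZK,x)=\phi(x^TK),\qquad\text{where }\phi(K')=h(Z(\iota K'),\iota),\quad \phi\in\mathrm{Val}_1(\mathbb F^q).$$

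Now let Q ⊂ 𝔽^q be a polytope with interior point x₀, and let y ∈ 𝔽^q. Since q < r, we may take $K=\operatorname{conv}(Q\cup\{x_0+e_{q+1}\})$. Let $x^T$ be the identity on 𝔽^q, send $e_{q+1}$ to sy, and kill the remaining basis vectors. Then x is affine in s, so the function (11) is convex.

As in §6, φ is monotone and is given by a centred positive measure μ. Hence $Z=D_\mu$. ∎
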